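# Chen's theorem with a quadratic weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every large even integer $N$ has at least $0.9\,C_NN/(\log N)^2$ representations as a prime plus an integer with at most two prime factors. This contains Wu's bound, whose constant is $0.899$. The proof uses one weight, the linear sieve, and the classical mean value theorems of level $1/2$. Its numerical part can be checked with a pocket calculator.

*Mathematics Subject Classification:* 11P32, 11N35, 11N36.

## § 1. Introduction

The letters $p$ and $q$ are reserved for primes, and $\Omega(n)$ counts the prime factors of $n$ with multiplicity. For a large even integer $N$ put
$$D_{1,2}(N):=|\{p\le N:\Omega(N-p)\le2\}|,$$
$$C_N:=\prod_{p\mid N,\ p>2}\frac{p-1}{p-2}\ \prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big),\qquad \Theta(N):=\frac{C_NN}{(\log N)^2}.$$
Chen [3] proved that $D_{1,2}(N)\ge0.67\,\Theta(N)$. His constant was then raised as follows.

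| Constant | Source |
|---|---|
| 0.689 | Halberstam & Richert [11] |
| 0.754, 0.81 | Chen [4], [5] |
| 0.828 | Cai & Lu [2] |
| 0.836 | Wu [17] |
| 0.867 | Cai [1] |
| 0.899 | Wu [18] |

The proof in [18] starts from an inequality with eleven terms. It estimates them with two versions of Chen's double sieve [6], tables computed in [17], and a mean value theorem of Fouvry [7] beyond level $1/2$. Without the double sieve it reaches $0.870$.

Recent preprints give much larger constants: $1.9728$ in Li [13], and $2.059$ in Guo, Li, Luo, Shen & Yan [10]. They use levels of distribution beyond $1/2$, the double sieve, and extensive machine computation. Li also records that Chen announced $0.9$ without publishing a proof.

Our purpose is to recover the theorem of [18] with no tools beyond those of the standard proof of Chen's theorem.

**Theorem.** *Every sufficiently large even integer $N$ satisfies*
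$$D_{1,2}(N)\ge0.9\,\Theta(N).$$

We sift $N-p$ up to $N^{1/13}$ and give each survivor the weight
$$w=(k-2)(k-4)-3m, \tag{1.1}$$
where $k$ counts its prime factors in $[N^{1/13},N^{1/5})$ and $m$ those in $[N^{1/5},N^{1/3})$. On the same scale Chen's weight is $8-4k-4m$.

The reason for this choice appears in Proposition 4.1. The lower bound given by the linear sieve is the integral of the weight over integers of size $N^{1/2}$ with an even number of prime factors. Chen's weight is negative on the products of four primes, and this prevents one from lowering the sifting limit far. The factor $k-4$ removes most of that loss. In return $w$ is positive when $k\ge5$, but such integers are rare and the switching principle disposes of them.

The framework is not new. Switching is due to Chen [3], and positive terms indexed by pairs of primes occur in the weights of [18] and its predecessors. Matomäki & Zuniga-Alterman [14] treat general linear weights by applying switching to their positive part. The closest work is [10, § 2.1], which does the same with a weight of degree two in the numbers of prime factors lying in eight ranges. The integrals of § 3 come from Selberg's parity examples; see [9] for these and for weighted sieves in general. The contribution here is the weight (1.1), which suffices at level $1/2$, together with its evaluation by hand.

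## § 2. A quadratic system of weights

Call a real number $t$ *small* if $\frac1{13}\le t<\frac15$, *medium* if $\frac15\le t<\frac13$, and *large* if $t\ge\frac13$. Put
$$\mathcal L:=\log N,\qquad z:=N^{1/13},\qquad t_d:=(\log d)/\mathcal L.$$
A prime $q\ge z$ is called small, medium or large according to $t_q$. An integer is *rough* if it has no prime factor below $z$.

For rough $n\le N$, let $k$ and $m$ be the numbers of distinct small and medium primes dividing $n$, and define $w(n)$ by (1.1). This weight is bounded, and
$$w=8-5k-3m+2\binom k2. \tag{2.1}$$
We write $w^+:=\max(w,0)$.

Let $\mathcal A:=\{N-p:p<N,\ p\nmid N\}$. Its elements are coprime to $N$. Let $S(d)$ be the number of rough elements of $\mathcal A$ that are divisible by $d$.

**Lemma 2.1.** *We have $8D_{1,2}(N)\ge S_1-S_2$, where*
$$S_1:=8S(1)-5\sum_{q\text{ small}}S(q)-3\sum_{q\text{ medium}}S(q)+2\sum_{q_1<q_2\text{ small}}S(q_1q_2),$$
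$$S_2:=\sum_{\substack{n\in\mathcal A\text{ rough}\\ \Omega(n)\ge3}}w^+(n).$$

*Proof.* By (2.1), $S_1$ is the sum of $w(n)$ over the rough $n\in\mathcal A$. If $\Omega(n)\le2$, then $k\le2$ and so $w(n)\le8$. The other terms add up to at most $S_2$. $\square$

## § 3. The linear sieve

We quote two classical results. Let $\gamma$ be Euler's constant, and let $F,f$ be the continuous functions defined by
$$sF(s)=2e^\gamma,\quad f(s)=0\quad(0<s\le2),$$
$$(sF(s))'=f(s-1),\quad (sf(s))'=F(s-1)\quad(s>2).$$
Put
$$P(y):=\prod_{p<y,\ p\nmid N}p,\qquad V(y):=\prod_{p\mid P(y)}\Big(1-\frac1{p-1}\Big).$$
Since $N$ has at most 13 prime factors $\ge z$, Mertens' formula gives
$$V(y)\sim\frac{2e^{-\gamma}C_N}{\log y}\qquad(y\ge z). \tag{3.1}$$

**Lemma 3.1** (linear sieve; [12], or [8, (12.12), (12.13)]). *Let $\mathcal B$ be a finite sequence of integers with non-negative weights, and let $X\ge0$. Write the total weight of the multiples of $\ell$ as $X/\varphi(\ell)+E(\ell)$. Let $2\le y\le Y$, and put*
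$$s:=\frac{\log Y}{\log y},\qquad R:=\sum_{\ell<Y,\ \ell\mid P(y)}|E(\ell)|.$$
*Then the total weight of the elements coprime to $P(y)$ lies between*
$$XV(y)\{f(s)-\eta\}-R\qquad\text{and}\qquad XV(y)\{F(s)+\eta\}+R,$$
*where $\eta\ll(\log Y)^{-1/6}$.*

**Lemma 3.2** (Pan & Ding [15]; see [16, Corollary 8.12]). *There is a constant $B>0$ such that, with $Q:=N^{1/2}\mathcal L^{-B}$ and uniformly for coefficients $g(d)\ll1$,*
$$\sum_{\ell\le Q}\mu(\ell)^2\max_{(a,\ell)=1}\Bigg|\sum_{\substack{d\le N^{12/13}\\(d,\ell)=1}}g(d)\Bigg(\sum_{\substack{q\le N/d\\ dq\equiv a\ (\mathrm{mod}\ \ell)}}1-\frac{\operatorname{li}(N/d)}{\varphi(\ell)}\Bigg)\Bigg|\ll\frac N{\mathcal L^3}.$$

When $g$ is supported on $d=1$, this is the Bombieri–Vinogradov theorem. Note that $N/\mathcal L^3=o(\Theta(N))$.

All our main terms will be integrals of one kind. For a symmetric function $G$ of $r$ variables, put
$$\langle G\rangle_{r,\tau}:=\frac1{r!}\int_{\substack{t_1+\dots+t_r=\tau\\ t_1,\dots,t_r\ge1/13}}G(t_1,\dots,t_r)\,\frac{dt_1\cdots dt_{r-1}}{t_1\cdots t_r}.$$
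For $r=1$ this means $G(\tau)/\tau$ if $\tau\ge\frac1{13}$, and $0$ otherwise. We call the $t_i$ the *parts* of the tuple. Counting small and medium parts makes $k$, $m$ and $w$ into functions on tuples.

Let $c_1$ be the indicator function of $[1,\infty)$, and put
$$c_r(s):=\int_1^{\max(1,\,s-1)}c_{r-1}(v)\,\frac{dv}v\qquad(r\ge2).$$
Thus $c_r(s)=0$ for $s<r$, and
$$c_2(s)=\log(s-1)\quad(s\ge2),\qquad c_3(s)=\int_2^{s-1}\frac{\log(v-1)}v\,dv\quad(s\ge3).$$

**Lemma 3.3.** (i) *For $\beta\ge\frac1{13}$ we have $\langle\mathbf 1_{\text{all parts}\,\ge\,\beta}\rangle_{r,\tau}=c_r(\tau/\beta)/\tau$.*

(ii) *For $s\ge1$ we have*
$$sF(s)=2e^\gamma\sum_{r\text{ odd}}c_r(s),\qquad sf(s)=2e^\gamma\sum_{r\text{ even}}c_r(s).$$

*Proof.* Let $\rho_r(\tau)$ be the integral in (i). Multiply its integrand by $\tau=t_1+\dots+t_r$. By symmetry this factor may be replaced by $rt_r$, so
$$\tau\rho_r(\tau)=\int_0^{\tau-\beta}\rho_{r-1}(y)\,dy\qquad(r\ge2,\ \tau\ge\beta).$$
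Now (i) follows by induction.

The formulas in (ii) hold on $[1,2]$. Since $c_r'(s)=c_{r-1}(s-1)/(s-1)$, their right-hand sides satisfy the equations that define $F$ and $f$. $\square$

## § 4. Application of the linear sieve

**Proposition 4.1.** *As $N\to\infty$,*
$$S_1\ge\Big\{4\sum_{r\text{ even}}\langle w\rangle_{r,1/2}+o(1)\Big\}\Theta(N).$$

*Proof.* The integers $d$ for which $S(d)$ occurs in $S_1$ satisfy $t_d\le\frac25$ and $\varphi(d)\sim d$, and the sum of their reciprocals is bounded. Those with $(d,N)>1$ have $S(d)=0$ and contribute $O(1/z)$ to this sum, so they do not affect the main terms.

For each other $d$, apply Lemma 3.1 to the multiples of $d$ in $\mathcal A$, with
$$X=\operatorname{li}(N)/\varphi(d),\qquad y=z,\qquad Y=Q/d.$$
Then $s=13(\frac12-t_d)+o(1)$, which exceeds $1$. By (3.1) and Lemma 3.3, the main term is
$$\frac{\Theta(N)}d\Big\{4\sum_r\langle1\rangle_{r,\,1/2-t_d}+o(1)\Big\}.$$
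Here $r$ runs over odd values in the upper bound, which we use when $d$ is prime. It runs over even values in the lower bound, which we use for $d=1$ and $d=q_1q_2$.

Since $d$ is rough and $\ell\mid P(z)$, each modulus $d\ell\le Q$ occurs at most once among the remainders. By the Bombieri–Vinogradov theorem their total is $O(N/\mathcal L^3)$.

Mertens' theorem turns the sums over primes, weighted by $1/q$, into integrals against $dt/t$. By symmetry,
$$\int_{t\text{ small}}\langle1\rangle_{r,\,1/2-t}\,\frac{dt}t=\langle k\rangle_{r+1,\,1/2},\qquad \int_{t\text{ medium}}\langle1\rangle_{r,\,1/2-t}\,\frac{dt}t=\langle m\rangle_{r+1,\,1/2},$$
$$\iint_{t<t'\text{ small}}\langle1\rangle_{r,\,1/2-t-t'}\,\frac{dt\,dt'}{tt'}=\Big\langle\binom k2\Big\rangle_{r+2,\,1/2}.$$
Finally $\langle\binom k2\rangle_{2,1/2}=0$, because two small parts have sum less than $\frac12$. Collecting the terms by (2.1) gives the result. $\square$

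**Proposition 4.2.** *As $N\to\infty$,*
$$S_2\le\Big\{8\sum_{r\ge3}\langle w^+\rangle_{r,1}+o(1)\Big\}\Theta(N).$$

*Proof.* At a cost of $O(N/\mathcal L^3)$, we may restrict $S_2$ to squarefree $n$ with $N/\mathcal L^3<n\le N-N^{1/4}$. Write $n=dq$, where $q$ is the largest prime factor of $n$.

Suppose that $d$ is rough, squarefree and coprime to $N$, with $\Omega(d)\ge2$. Let $g(d)$ be the maximum of $w^+(dq)$ over the primes $q$ that exceed all prime factors of $d$ and satisfy $N/\mathcal L^3<dq\le N$. Put $g(d):=0$ if there is no such $q$, and also for all other $d$. Then $g$ is bounded and supported on $d\le N^{12/13}$.

Let $\mathcal B$ consist of the numbers $N-dq$, for all $d$ and all primes $q\le N/d$, with weights $g(d)$. The restricted sum $S_2$ is at most the total weight of the elements of $\mathcal B$ coprime to $P(N^{1/4})$. Apply Lemma 3.1 with
$$X=\sum_dg(d)\operatorname{li}(N/d),\qquad y=N^{1/4},\qquad Y=Q.$$

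If $\ell\mid P(y)$ and $\ell\mid N-dq$, then $(d,\ell)=1$. So Lemma 3.2, with $a=N$, bounds $R$ apart from the terms of $X/\varphi(\ell)$ with $(d,\ell)>1$. These contribute
$$\ll N\sum_{p\ge z}\ \sum_{\ell\le N,\ p\mid\ell}\frac1{\varphi(\ell)}\sum_{d\le N,\ p\mid d}\frac1d\ll\frac{N\mathcal L^2}z.$$
Since $s\to2$ and $F(2)=e^\gamma$, formula (3.1) yields
$$S_2\le\{8+o(1)\}\,\Theta(N)\sum_d\frac{g(d)}{d\,(1-t_d)}+o(\Theta(N)). \tag{4.1}$$

Write $d=q_1\cdots q_{r-1}$ with $q_1<\dots<q_{r-1}$ and $3\le r\le13$, and put $x:=1-t_d$. Every prime $q$ admitted in the definition of $g(d)$ satisfies $x-o(1)\le t_q\le x$. Hence $g(d)=0$ unless $x>t_{q_{r-1}}$. Moreover
$$g(d)\le w^+(t_{q_1},\dots,t_{q_{r-1}},x)$$
unless $x$ is within $o(1)$ of $\frac15$ or $\frac13$.

By Mertens' theorem the exceptional $d$ contribute $o(1)$ to the sum in (4.1), and the others contribute at most $\sum_{r\ge3}\langle w^+\rangle_{r,1}+o(1)$. The ordering of the parts accounts for the factor $1/r!$. $\square$

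## § 5. Proof of Theorem

By Lemma 2.1 and Propositions 4.1 and 4.2, it suffices to show that
$$\Delta:=\frac12\sum_{r\text{ even}}\langle w\rangle_{r,1/2}-\sum_{r\ge3}\langle w^+\rangle_{r,1}>0.9. \tag{5.1}$$

### 1° Tuples with sum $1/2$

Only $r=2,4,6$ occur.

Let $r=2$, and let $t$ be the smaller part. On the intervals $(\frac1{13},\frac16)$, $(\frac16,\frac15)$ and $(\frac15,\frac14)$ the pair $(k,m)$ equals $(1,0)$, $(1,1)$ and $(0,2)$. The corresponding values of $w$ are $3$, $0$ and $2$. The measure $dt/(t(\frac12-t))$ has the primitive $2\log(t/(\frac12-t))$, so
$$\langle w\rangle_{2,1/2}=6\log\tfrac{11}4+4\log\tfrac32.$$

Let $r=4$. No part exceeds $\frac12-\frac3{13}=\frac7{26}$, and at most one is medium because $\frac25+\frac2{13}>\frac12$. Thus $(k,m)$ is $(4,0)$ or $(3,1)$, and in both cases $w=-4m$. Lemma 3.3(i) and a change in the order of integration give
$$\langle w\rangle_{4,1/2}=-4\int_{1/5}^{7/26}\frac{c_3(\frac{13}2-13t)}{t(\frac12-t)}\,dt=-8K,$$
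where
$$K:=\int_2^{2.9}\frac{\log(v-1)}v\,\log\frac{33-6v}{4v+4}\,dv.$$

For $r=6$ all parts are small, so $w=8>0$. Therefore
$$\frac12\sum_{r\text{ even}}\langle w\rangle_{r,1/2}\ge3\log\tfrac{11}4+2\log\tfrac32-4K. \tag{5.2}$$

### 2° Tuples with sum $1$ and at most four small parts

If $k\le4$ and $w>0$, then $(k,m)$ is one of $(0,0)$, $(0,1)$, $(0,2)$, $(1,0)$. For $r\ge4$ such a tuple would contain three large parts and one more part, or two large and two medium parts. In either case its sum would exceed $1$.

So $r=3$. The case $(0,0)$ has measure zero, and the other three cases give
$$w^+=3\cdot\mathbf 1_{\text{two parts are large}}+2\cdot\mathbf 1_{\text{all parts}\,\ge\,1/5}$$
almost everywhere. By Lemma 3.3(i), the contribution to the second sum in (5.1) is $3I+2J$, where
$$I:=\int_{1/13}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt,\qquad J:=c_3(5). \tag{5.3}$$

### 3° Tuples with sum $1$ and at least five small parts

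Let $T$ be the contribution of these tuples to the second sum in (5.1). Put
$$L:=\log\tfrac{13}5,\qquad \lambda_k:=\frac{L^k}{k!},\qquad a_k:=(k-2)(k-4),\qquad b_k:=a_k-3.$$
Let $\sigma_k$ be the sum of $k$ independent random variables with density $1/(Lt)$ on $[\frac1{13},\frac15]$.

The tuples with exactly $k$ small parts and at least one other part contribute $\lambda_k\,\mathbb E\,\phi_k(1-\sigma_k)$. Here $\phi_k(x)$ is the integral of $w^+$ over all ways of splitting $x$ into parts $\ge\frac15$, with the measure of § 3. It vanishes for $x<\frac15$, and only $x\le1-\frac k{13}$ is relevant.

A tuple with only small parts has $k+1$ parts for some $k\ge5$. Multiply the integrand by $1=t_1+\dots+t_{k+1}$, as in Lemma 3.3. This shows that such tuples contribute $a_{k+1}\lambda_k\,\mathbb P(1-\sigma_k\text{ is small})$. Hence
$$T\le\sum_{k\ge5}\lambda_k\Big\{\mathbb E\,\phi_k(1-\sigma_k)+a_{k+1}\,\mathbb P\big(\sigma_k>\tfrac45\big)\Big\}. \tag{5.4}$$

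For $k=5$, the inequality $w>0$ requires $m=0$. Since $x\le\frac8{13}<\frac23$, there is then exactly one large part. Thus $\phi_5(x)=0$ for $x<\frac13$, and $\phi_5(x)=3/x\le9$ for $x\ge\frac13$.

For $k\ge6$ we have $x\le\frac7{13}$. So $x$ splits into at most two parts, and if there are two then one of them is medium. Lemma 3.3(i) gives
$$x\,\phi_k(x)\le\begin{cases}b_k&\text{if }\frac15\le x<\frac13,\\ a_k&\text{if }\frac13\le x\le\frac25,\\ a_k+b_k\log(5x-1)&\text{if }x>\frac25.\end{cases}$$
Since $3a_k\le5b_k$ and $\log(5x-1)\le5x-2$, we get $\phi_k(x)\le5b_k$ in all three cases. We also have $a_{k+1}\le5b_k$. Therefore (5.4) implies
$$\begin{aligned}T\le{}&\lambda_5\big\{9\,\mathbb P(\sigma_5\le\tfrac23)+8\,\mathbb P(\sigma_5>\tfrac45)\big\}+\lambda_6\big\{15+10\,\mathbb P(\sigma_6\le\tfrac45)\big\}\\&+\lambda_7\big\{24+36\,\mathbb P(\sigma_7\le\tfrac45)\big\}+\sum_{k\ge8}5b_k\lambda_k.\end{aligned} \tag{5.5}$$

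Each summand of $\sigma_k$ has the form $e^{LU}/13$ with $U$ uniform on $[0,1]$. Let $U_k$ be the sum of the $k$ uniform variables. Convexity of the exponential gives
$$\frac k{13}\,e^{LU_k/k}\le\sigma_k\le\frac k{13}+\frac8{65}\,U_k.$$
By inclusion–exclusion, $U_k$ has the distribution function
$$H_k(v)=\frac1{k!}\sum_{0\le i\le v}(-1)^i\binom ki(v-i)^k.$$
Since $\log\frac{26}{15}<0.576L$ and $7\log\frac{52}{35}<3L$, we obtain
$$\begin{aligned}\mathbb P(\sigma_5\le\tfrac23)&\le H_5(2.88)<0.717,&\qquad \mathbb P(\sigma_5>\tfrac45)&\le1-H_5(\tfrac{27}8)<0.091,\\ \mathbb P(\sigma_6\le\tfrac45)&\le H_6(3.46)<0.738,&\qquad \mathbb P(\sigma_7\le\tfrac45)&\le H_7(3)<0.261.\end{aligned}$$

In the last sum of (5.5), the first term is $105\lambda_8$ and consecutive terms have ratio less than $\frac16$. That sum is therefore at most $126\lambda_8$. With $L=0.955511\ldots$ we find
$$\begin{aligned}T&\le7.181\lambda_5+22.38\lambda_6+33.396\lambda_7+126\lambda_8\\&<0.04767+0.02368+0.00485+0.00218<0.0784.\end{aligned} \tag{5.6}$$

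### 4° Numerical evaluation

Let $\operatorname{Li}_2(x):=\sum_{n\ge1}x^n/n^2$. The function $\log(v-1)/v$ has the primitive $\frac12\log^2v+\operatorname{Li}_2(1/v)$, which equals $\pi^2/12$ at $v=2$. Hence
$$J=\tfrac12\log^24+\operatorname{Li}_2(\tfrac14)-\frac{\pi^2}{12}=0.40609\ldots$$
In $I$, write $\frac1{t(1-t)}=\frac1t+\frac1{1-t}$ and put $v=3-3t$ in the second term. This gives
$$I=\log2\,\log\tfrac{13}3+\tfrac12\log^22+\tfrac12\log^2\tfrac{36}{13}+\operatorname{Li}_2(\tfrac3{26})+\operatorname{Li}_2(\tfrac{13}{36})-\frac{\pi^2}6=0.64965\ldots$$

Write the integrand of $K$ as $u(v)h(v)$, with $u(v):=\log(v-1)/v$. On $[2,2.9]$ we have
$$0\le u<0.23,\quad u'>0.1,\quad u''<0,\qquad h\ge0,\quad h'<-0.6,\quad h''<\tfrac19.$$
Thus $(uh)''<-0.12+0.03<0$, and the midpoint rule gives an upper bound for $K$. The values of $uh$, rounded up, are as follows.

| $v$ | 2.05 | 2.15 | 2.25 | 2.35 | 2.45 | 2.55 | 2.65 | 2.75 | 2.85 |
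|---|---|---|---|---|---|---|---|---|---|
| $10^5\,uh$ | 1259 | 3036 | 4022 | 4392 | 4281 | 3787 | 2987 | 1940 | 690 |

The entries add up to $26394$, so $K<0.0264$.

Combining (5.2), (5.3) and (5.6), we conclude that
$$\begin{aligned}\Delta&\ge3\log\tfrac{11}4+2\log\tfrac32-4K-3I-2J-T\\&>3.8457-0.1056-1.9490-0.8122-0.0784=0.9005.\end{aligned}$$
This proves (5.1), and with it the Theorem. $\square$

## References

[1] Y. C. Cai, On Chen's theorem (II), *J. Number Theory* **128** (2008), 1336–1357.

[2] Y. C. Cai & M. G. Lu, On Chen's theorem, in: *Analytic Number Theory* (Beijing/Kyoto, 1999), Kluwer, Dordrecht, 2002, 99–119.

[3] J. R. Chen, On the representation of a larger even integer as the sum of a prime and the product of at most two primes, *Sci. Sinica* **16** (1973), 157–176.

[4] J. R. Chen, On the representation of a large even integer as the sum of a prime and the product of at most two primes (II), *Sci. Sinica* **21** (1978), 421–430.

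[5] J. R. Chen, Further improvement on the constant in the proposition '1+2' (in Chinese), *Sci. Sinica* **21** (1978), 477–494.

[6] J. R. Chen, On the Goldbach's problem and the sieve methods, *Sci. Sinica* **21** (1978), 701–739.

[7] É. Fouvry, Autour du théorème de Bombieri–Vinogradov. II, *Ann. Sci. École Norm. Sup.* **20** (1987), 617–640.

[8] J. Friedlander & H. Iwaniec, *Opera de Cribro*, Amer. Math. Soc., Providence, 2010.

[9] G. Greaves, *Sieves in Number Theory*, Springer, Berlin, 2001.

[10] Z. Guo, N. Z. Li, Z. Luo, Z. Shen & Z. Yan, An explicit threshold for 1+1.70 in Goldbach's problem and a bound for all even integers, arXiv:2612.04463.

[11] H. Halberstam & H.-E. Richert, *Sieve Methods*, Academic Press, London, 1974.

[12] H. Iwaniec, Rosser's sieve, *Acta Arith.* **36** (1980), 171–202.

[13] R. Li, On Chen's theorem, Goldbach's conjecture and almost prime twins II, arXiv:2405.05727.

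[14] K. Matomäki & S. Zuniga-Alterman, Weighted sieves with switching, *Math. Proc. Cambridge Philos. Soc.* (2025); arXiv:2405.19063.

[15] C. D. Pan & X. X. Ding, A new mean value theorem, *Sci. Sinica*, Special Issue II (1979), 149–161.

[16] C. D. Pan & C. B. Pan, *Goldbach Conjecture*, Science Press, Beijing, 1992.

[17] J. Wu, Chen's double sieve, Goldbach's conjecture and the twin prime problem, *Acta Arith.* **114** (2004), 215–273.

[18] J. Wu, Chen's double sieve, Goldbach's conjecture and the twin prime problem, 2, *Acta Arith.* **131** (2008), 367–387; arXiv:0709.3764.
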